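\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\MF}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gauss}{\mathcal{N}}
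\newcommand{\op}{\mathrm{op}}
\newcommand{\Noise}{\textbf{\upshape(Noise)}}
\newcommand{\Fix}{\textbf{\upshape(Fix)}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Law}{Law}

\title{Random Hawkes autoregressive networks: a mean-field limit\\ uniform in time at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability theory of Hawkes autoregressive (HAR) processes bounds each interaction by its absolute value. It does not apply to a network of $n$ units whose weights have both signs and size $n^{-1/2}$. We study such networks with independent Gaussian weights and finite memory. Dynamical mean-field theory is known to describe models of this kind on bounded time intervals, from initial conditions independent of the weights. We prove that, for every coupling strength and every positive level of noise, it holds at all times after a transient whose length does not depend on $n$. The initial condition is arbitrary and may depend on the weights. In particular, the theory describes the stationary process. For one-step memory, under a condition on a scalar map, we identify the limit, show that no activity pattern is metastable, and find the exact threshold for macroscopic synchronisation by common noise.

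\medskip\noindent\textbf{R\'esum\'e.}
Nous \'etudions de grands r\'eseaux Hawkes autor\'egressifs \`a poids gaussiens ind\'ependants et \`a m\'emoire finie. Pour toute intensit\'e de couplage et tout bruit non d\'eg\'en\'er\'e, la th\'eorie du champ moyen dynamique est valide uniform\'ement en temps et en la condition initiale, apr\`es un r\'egime transitoire dont la dur\'ee ne d\'epend pas de la taille du r\'eseau. Pour une m\'emoire d'un pas, nous identifions la limite et le seuil de synchronisation.
\end{abstract}

\noindent\textit{MSC.} Primary 60K35, 60G55; secondary 60F10, 82C44, 62M10.\\
\textit{Keywords.} Hawkes processes, autoregressive processes, random neural networks, dynamical mean-field theory, stability.

\section{Introduction}

\subsection{Motivations}

Hawkes processes \cite{hawkes} model spike trains, and autoregressive processes model regularly sampled signals such as field potentials. Leblanc \cite{leblanc} coupled the two into Hawkes autoregressive (HAR) processes. He constructed a stationary version, proved that two solutions driven by the same noise approach each other, and obtained an ergodic theorem. As in the work of Br\'emaud and Massouli\'e \cite{bm}, these results require a matrix of norms of the interaction functions to have spectral radius less than one.

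Such a condition ignores cancellations between excitation and inhibition. If each of $n$ units receives input from all the others, through centred weights of size $n^{-1/2}$, the total input is of order one but the spectral radius diverges. Conditions that use the signs are known for particular small systems \cite{raad,cmm}. No general algorithmic criterion can be expected, since stationarity of signed rectified Hawkes processes is undecidable \cite{bk}. It is therefore natural to ask what a \emph{typical} large network does in the long run.

Physics gives a precise prediction. According to dynamical mean-field theory \cite{amari,scs,mss}, the input of each unit becomes a Gaussian process whose covariance solves a closed equation. Asymmetric random weights are also expected to leave no spin-glass phase in the presence of noise \cite{cs}. The rigorous versions of the theory \cite{bag,ms,ct,dlz} concern a time interval that stays bounded as $n\to\infty$, and an initial condition independent of the weights. They do not describe the stationary process. Indeed, the stationary law depends on the weights, and could be concentrated near an attractor that is reached only after an exponentially long time. There is no shortage of candidates: at strong coupling, the mean number of equilibria of the noiseless dynamics grows exponentially with $n$ \cite{wt}.

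The aim of this paper is to prove that the mean-field description remains valid at all times, with no restriction on the coupling strength.

\subsection{Heuristic for the long-time limit}

This subsection is informal and is not used in the proofs. Consider the recursion $U_{k+1}=Jf(U_k,\omega_k)$ in $\R^n$. Here $J$ has independent $\Gauss(0,1/n)$ entries, and $f$ acts on each coordinate with a private noise $\omega_k^i$.

\textbf{Fluctuations.} Write $U_k=A_k+X_k$, where $A_k$ is the mean over the noise. The noise explores so many directions that $J$ cannot be atypical on most of them. So the fluctuation $X_k$ should be Gaussian, whatever the initial condition. The mean then follows a deterministic recursion $A_{k+1}=J\psi(A_k)$, where $\psi$ is a smoothed version of $f$.

\textbf{Means.} The vector $A_k$ may depend on $J$ in any way, so nothing forces its coordinates to look Gaussian. However, the fluctuations around it stay bounded although noise is injected at each step. Hence the recursion for $A_k$ must contract typical perturbations. Now count its stable fixed points with empirical law $\nu$. The Jacobian in the Kac--Rice formula is subexponential at such points, and their expected number is about
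\[
\exp\Big(-n\Ent\big(\nu\,\big|\,\Gauss(0,\textstyle\int\psi^2d\nu)\big)\Big).
\]
This is exponentially small unless $\nu$ solves the mean-field equation. The difficulty is that $A_k$ need not converge, and that the count must cover every possible kind of attractor.

\subsection{Contributions and related works}

\textbf{Mean-field limit uniformly in time.} Theorem \ref{th:main} states that, after a time that does not depend on $n$, the empirical law of the trajectories is close to a solution of the mean-field equation. This holds at every later time, for every initial condition, and so for every stationary version. Apart from bounded Lipschitz link functions, the only assumption is that the units are noisy. The closest earlier results are the finite-horizon theorems of Ben Arous and Guionnet \cite{bag} and, in discrete time, of Moynot and Samuelides \cite{ms}. Mean-field limits for Hawkes networks with excitation and inhibition are studied in \cite{prs}. At weak coupling, uniformity in time follows from contraction in operator norm. To our knowledge, no earlier result describes the stationary state of such a network at arbitrary coupling strength.

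\textbf{Absence of metastable patterns.} For one-step memory the mean-field equation is explicit. Theorem \ref{th:one} identifies the limit. It also shows that the mean activities of the individual units converge to a vector that depends only on the weights. This establishes for the present model the absence of a glassy phase predicted in \cite{cs}.

\textbf{Synchronisation.} Theorem \ref{th:sync} gives a necessary and sufficient condition for two solutions driven by the same noise to approach each other macroscopically, uniformly in their initial conditions. For autoregressive networks it is the threshold predicted by Molgedey, Schuchhardt and Schuster \cite{mss}. For spiking networks synchronisation fails at every nonzero coupling, although the initial condition is forgotten in the sense of Theorem \ref{th:one}.

\textbf{Method.} The proof has three parts. A finite-horizon theorem, uniform in the initial condition, separates means from Gaussian fluctuations. An entropy bound and a Liouville property then show that the means return close to a previous position. Finally, such a return lets us close a trajectory into a loop at small cost, and a first moment bound on loops forces the mean-field equation.

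Several ingredients are borrowed. The Gaussian conditioning is that of Bolthausen \cite{bolthausen}. The average of the path density over $J$ is the starting point of \cite{bag,ms}. The recursion for the means was derived nonrigorously for kinetic Ising models by M\'ezard and Sakellariou \cite{mezard}, and first moment counts of cycles appear in \cite{gry}.

\textbf{Scope.} The weights are Gaussian, the memory is finite, and neurons interact through the sampled potentials. We obtain no rate of convergence. For memory longer than one step we do not classify the solutions of the mean-field equation.

\subsection{Outline}

Section \ref{sec:def} defines the model. Section \ref{sec:main} states the main theorem and Section \ref{sec:one} treats one-step memory. Their proofs are in Sections \ref{sec:pmain} and \ref{sec:pone}. Appendices \ref{app:A} and \ref{app:B} contain the two estimates that use the randomness of $J$.

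\textbf{Notations.} For $x,y\in\R^n$ we set $\langle x,y\rangle_n=n^{-1}\sum_ix^iy^i$ and $\|x\|_n^2=\langle x,x\rangle_n$. The $\mathrm L^2$ norm of a random variable is $\|\cdot\|_2$, and $\Ent$ is relative entropy. Real functions act on vectors coordinatewise. For kernels on $\Z$, we write $K\preceq K'$ if $K'-K$ is positive semidefinite, and $K\circ K'$ for the entrywise product. The letter $Z$, with or without an index, denotes independent standard Gaussian variables.

\section{Definition of random HAR networks}\label{sec:def}

The parameters are a nonzero filter $h=(h_1,\dots,h_L)\in\R^L$, a real number $\alpha$, bounded Lipschitz functions $\Phi:\R\to\R_+$ and $\varphi:\R\to\R$, and the law of a real random variable $\xi$. For each $n$, let $J=J_n$ be an $n\times n$ matrix with independent $\Gauss(0,1/n)$ entries. Let $\pi^i$ be unit Poisson random measures on $\R\times\R_+$, and let the random drifts $\xi^i_k$ be copies of $\xi$. For given $n$, all these objects are independent.

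\begin{definition}[Random HAR network]
Unit $i\in\{1,\dots,n\}$ consists of a point process $N^i$ and a time series $W^i$, which satisfy
\begin{equation}\label{eq:har}
\left\{
\begin{aligned}
&\lambda^i_t=\Phi(W^i_k),\qquad t\in(k,k+1],\\
&N^i(C)=\int_{C\times\R_+}\ind_{z\le\lambda^i_t}\,d\pi^i(t,z),\\
&W^i_k=\xi^i_k+\sum_{\ell=1}^Lh_\ell\sum_{j=1}^nJ_{ij}S^j_{k-\ell},\qquad
S^j_k=\alpha N^j\big((k,k+1]\big)+\varphi(W^j_k).
\end{aligned}
\right.
\end{equation}
An initial condition is a point $x=(S_{-L},\dots,S_{-1})\in(\R^n)^L$. We write $\E_x$ for the expectation over the noise, with $J$ fixed.
\end{definition}

These are the HAR equations of \cite{leblanc}, with all frequencies equal to one and piecewise constant interaction functions. The case $\alpha=0$ is a nonlinear autoregressive network. The case $\varphi=0$ is a nonlinear Hawkes network whose intensities are updated at integer times. The size of $h$ is the coupling strength. As soon as there is feedback, the spectral condition of \cite{leblanc} requires $\sum_\ell|h_\ell|=O(n^{-1/2})$. Here $h$ is fixed and arbitrary.

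Let $\omega=(\xi,\pi)$, where $\pi$ is an independent unit Poisson process on $[0,\sup\Phi]$, and put
\[
f(u,\omega)=\alpha\,\pi\big([0,\Phi(u+\xi)]\big)+\varphi(u+\xi).
\]
With $(h*Y)_k=\sum_\ell h_\ell Y_{k-\ell}$ and independent copies $\omega^i_k$ of $\omega$, equations \eqref{eq:har} become
\begin{equation}\label{eq:rec}
Y_k=JS_k,\qquad U_k=(h*Y)_k,\qquad W_k=U_k+\xi_k,\qquad S^i_k=f(U^i_k,\omega^i_k).
\end{equation}
There are constants $M,C$ and a variable $f_*(\omega)$ with all moments such that
\begin{equation}\label{eq:reg}
|f(u,\omega)|\le f_*(\omega),\qquad \E f_*^2\le M^2,\qquad \E|f(u,\omega)-f(u',\omega)|^2\le C|u-u'|.
\end{equation}
Thus $(S_{k-L},\dots,S_{k-1})$ is a tight Feller chain, and a stationary version exists for every $J$.

\begin{assumption}[\textbf{Noise}]
For every $u\in\R$, $\Var f(u,\omega)>0$.
\end{assumption}

This holds if $\alpha\ne0$ and $\Phi>0$. It also holds if $\alpha=0$, $\varphi$ is not constant and $\xi$ has a positive density. The noise may be arbitrarily weak.

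\begin{definition}[Mean-field solution]
A mean-field solution is a centred Gaussian process $(Y_k)_{k\in\Z}$, independent of an i.i.d.\ sequence $(\omega_k)$, such that
\begin{equation}\label{eq:mf}
\E[Y_kY_l]=\E[S_kS_l]\quad\text{for all }k,l\in\Z,\qquad\text{where } S_k=f\big((h*Y)_k,\omega_k\big).
\end{equation}
We put $W_k=(h*Y)_k+\xi_k$, and denote by $\MF$ the set of the resulting laws of $(W_k,S_k)_{k\ge0}$.
\end{definition}

The state of the network from time $k$ on is summarised by the empirical measure
\[
\mu_k=\frac1n\sum_{i=1}^n\delta_{(W^i_{k+l},\,S^i_{k+l})_{l\ge0}}.
\]
We fix a metric $d\le1$ for the weak convergence of probability measures on $(\R^2)^{\N}$.

\section{Mean-field limit uniformly in time}\label{sec:main}

Below, ``almost surely'' refers to the sequence $(J_n)$, under any coupling of its terms.

\begin{theorem}[Uniform mean-field limit]\label{th:main}
Suppose that \Noise\ holds. Then, almost surely,
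\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \sup_{k\ge T}\ \sup_{x}\ \E_x\,d(\mu_k,\MF)=0 .
\]
\end{theorem}

Both suprema are taken at fixed $n$ and $J$. The time $k$ may be exponentially large in $n$, or larger. The initial condition may be chosen by an adversary who knows $J$, for instance at an equilibrium of the noiseless dynamics. A transient is necessary, because such a choice can make the first inputs far from Gaussian.

\begin{corollary}[Stationary networks]\label{cor:stat}
Suppose that \Noise\ holds. Almost surely, for every choice of stationary versions of \eqref{eq:har}, $d(\mu_0,\MF)\to0$ in probability as $n\to\infty$.
\end{corollary}

In particular, whenever \eqref{eq:mf} has a unique solution, the empirical law of the stationary network converges to it. The limits $n\to\infty$ and $k\to\infty$ then commute.

\section{Networks with one-step memory}\label{sec:one}

In this section $L=1$ and $h_1=g\neq0$. For a mean-field solution, the variances $\Delta_k=\E U_k^2$ satisfy
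\[
\Delta_{k+1}=F(\Delta_k),\qquad F(\Delta)=g^2\,\E f(\sqrt\Delta\,Z,\omega)^2 .
\]

\begin{assumption}[\textbf{Fix}]
The only sequence $(\Delta_k)_{k\in\Z}$ with $\Delta_{k+1}=F(\Delta_k)$ is a constant $\Delta_*$.
\end{assumption}

\begin{remark}
Under \Noise\ we have $F(0)>0$. Then \Fix\ holds if $F$ is nondecreasing and $F(\Delta)/\Delta$ is decreasing, since the iterates of $0$ and of $\sup F$ converge to the unique fixed point. This covers, \emph{for every} $g$, the usual case where $\Phi$ and $\varphi$ are affine functions of $\tanh$ and $\xi\sim\Gauss(0,\sigma^2)$. Indeed, $F(\Delta)=c_0+c_1\E\tanh^2(\sqrt{\Delta+\sigma^2}\,Z)$ with $c_0,c_1\ge0$.
\end{remark}

For $|c|\le\Delta_*$, let $(U,U')$ be a centred Gaussian pair with variances $\Delta_*$ and covariance $c$. With $\omega'$ an independent copy of $\omega$, set
\[
R(c)=g^2\,\E[f(U,\omega)f(U',\omega')],\qquad H(c)=g^2\,\E[f(U,\omega)f(U',\omega)].
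\]

\subsection{Convergence and loss of memory}

\begin{theorem}[Unique stationary state]\label{th:one}
Suppose that \Noise\ and \Fix\ hold. The map $R$ has a unique fixed point $q\in[0,\Delta_*)$. Let $\mu_*$ be the law of $(U_k+\xi_k,f(U_k,\omega_k))_{k\ge0}$, where $U_k=\sqrt q\,Z+\sqrt{\Delta_*-q}\,Z_k$. Then, almost surely,
\begin{align}
&\lim_{T\to\infty}\limsup_{n\to\infty}\ \sup_{k\ge T}\ \sup_x\ \E_x\,d(\mu_k,\mu_*)=0,\label{eq:one1}\\
&\lim_{T\to\infty}\limsup_{n\to\infty}\ \sup_{k,k'\ge T}\ \sup_{x,x'}\ \big\|\E_xS_k-\E_{x'}S_{k'}\big\|_n=0.\label{eq:one2}
\end{align}
\end{theorem}

Statement \eqref{eq:one1} concerns the population. Statement \eqref{eq:one2} concerns the individual units: all but a small fraction of them have nearly the same mean activity, whatever the initial condition. So the network cannot hold two distinct activity patterns for a time that grows with $n$.

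\subsection{Synchronisation by common noise}

Let $S$ and $S'$ be the solutions started from $x$ and $x'$, with the same Poisson measures and the same random drifts. This is the coupling used in \cite{bm,leblanc}. Define
\[
\kappa=\begin{cases}
+\infty&\text{if $\alpha\ne0$ and $\Phi$ is not constant},\\
g^2\,\E\,\varphi'(\xi+\sqrt{\Delta_*}\,Z)^2&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Synchronisation threshold]\label{th:sync}
Suppose that \Noise\ and \Fix\ hold. Almost surely,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\ \sup_{k\ge T}\ \sup_{x,x'}\ \E_{x,x'}\|S_k-S'_k\|_n^2=0
\quad\Longleftrightarrow\quad\kappa\le1 .
\]
\end{theorem}

For $\alpha=0$, $\varphi=\tanh$ and Gaussian drifts, $\kappa$ tends to $0$ as $g\to0$ and to $\infty$ as $g\to\infty$, so both regimes occur. Theorem \ref{th:one} holds in both. When $\kappa>1$, it could not be proved by showing that this coupling contracts. The theorem concerns the macroscopic distance, and makes no claim about Lyapunov exponents at fixed $n$.

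\section{Proof of results of Section \ref{sec:main}}\label{sec:pmain}

We have $\P(\|J\|_{\op}>3)\le e^{-n/2}$, see \cite{ds}. We fix a realisation of $(J_n)$ such that $\|J\|_{\op}\le3$ for large $n$. We also require the conclusions of Appendices \ref{app:A} and \ref{app:B} to hold for the countably many networks, families and test functions used below. From now on, the only randomness is the noise.

\subsection{Mean orbits and proof of Theorem \ref{th:main}}

Put $\bar f(u)=\E f(u,\omega)$ and $\psi(a,v)=\E\bar f(a+\sqrt v\,Z)$. The function $\psi$ is bounded by $M$ and Lipschitz in $a$. It is Lipschitz in $(a,v)$ when $v$ is bounded away from $0$. For a kernel $K$, let
\[
(\cH K)(k,l)=\sum_{a,b}h_ah_bK(k-a,l-b).
\]

The \emph{mean orbit} of an initial condition $x$ consists of vectors $B_k\in\R^n$ and a kernel $K$. For $k<0$ we set $B_k=Jx_k$ and $K(k,\cdot)=0$. For $k,l\ge0$ we set recursively
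\begin{equation}\label{eq:orbit}
\begin{gathered}
A_k=(h*B)_k,\qquad v_k=(\cH K)(k,k),\qquad m_k=\psi(A_k,v_k),\qquad B_k=Jm_k,\\
K(k,l)=\frac1n\sum_i\Cov\big(f(A^i_k+X_k,\omega_k),\,f(A^i_l+X_l,\omega_l)\big),
\end{gathered}
\end{equation}
where $X\sim\Gauss(0,\cH K)$ is independent of $(\omega_k)$. For $k\ge0$ we have $\|B_k\|_n\le3M$ and $K(k,k)\le M^2$. By Corollary \ref{cor:A}, on bounded time intervals and uniformly in bounded $x$, the network has the empirical law it would have if $Y^i=B^i+G^i$ with independent $G^i\sim\Gauss(0,K)$.

Take sizes $n\to\infty$ along a sequence, times $T_n\to\infty$, and initial conditions $x_n$. Shift the mean orbits so that $T_n$ becomes the origin, and write them $(B^{(n)},K^{(n)})$. Along a subsequence, $K^{(n)}$ converges entrywise to a kernel $K$ on $\Z$. The empirical law of $(B^{(n),i}_k)_k$ converges to the law of a real process $(B_k)_{k\in\Z}$. We call $(B,K)$ a \emph{limit orbit}, and define $A_k$, $v_k$ and $m_k=\psi(A_k,v_k)$ as in \eqref{eq:orbit}. By \eqref{eq:reg} and Fatou's lemma,
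\begin{align}
K(k,l)&=\E\Cov\big(f(A_k+X_k,\omega_k),\,f(A_l+X_l,\omega_l)\,\big|\,B\big),\label{eq:K}\\
\Big\|\sum_kc_kB_k\Big\|_2&\le3\Big\|\sum_kc_km_k\Big\|_2\qquad\text{for all finite sums.}\label{eq:bdd}
\end{align}
Here $X\sim\Gauss(0,\cH K)$ is independent of $B$ and of $(\omega_k)$. Let $\Gamma(k,l)=\E[m_km_l]$.

\begin{proposition}\label{prop:key}
For every limit orbit, $B$ is a centred Gaussian process with covariance $\Gamma$.
\end{proposition}

The proof occupies the next four subsections.

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor:stat}]
Let $\varepsilon_n(T)$ be the supremum of $\E_xd(\mu_T,\MF)$ over initial conditions with $\max_k\|x_k\|_n\le2M$. After $L$ steps, the state satisfies this bound with probability $1-o(1)$, uniformly in $x$, by \eqref{eq:reg}. The Markov property therefore gives
\[
\sup_{k\ge T+L}\sup_x\E_xd(\mu_k,\MF)\le\varepsilon_n(T)+o(1).
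\]
If the theorem fails, there are sequences $n\to\infty$, $T_n\to\infty$ and bounded $x_n$ along which $\E_{x_n}d(\mu_{T_n},\MF)$ stays bounded away from $0$. By a diagonal choice, $n$ may be taken so large compared with $T_n$ that the error in Corollary \ref{cor:A} tends to $0$ on every window $[0,T_n+l]$.

Extract a limit orbit, and let $Y=B+G$ with $G\sim\Gauss(0,K)$ independent of $B$. Then $\mu_{T_n}$ converges in probability to the law of $(W_k,S_k)_{k\ge0}$ built from $Y$. By Proposition \ref{prop:key}, $Y$ is centred Gaussian with covariance $\Gamma+K$. Since $m_k=\E[S_k\mid B]$, equation \eqref{eq:K} shows that $\Gamma+K=(\E[S_kS_l])_{k,l}$. So the limit belongs to $\MF$, a contradiction.

The corollary follows by integrating over $x$ under the stationary law.
\end{proof}

\subsection{A Liouville property}

Consider a process $A$ and a kernel $K\succeq0$ with bounded diagonal, such that $v_k=(\cH K)(k,k)>0$. Define the positive semidefinite kernels
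\[
\beta_r(k,l)=\frac1{r!}\,\E\big[\partial_a^r\psi(A_k,v_k)\,\partial_a^r\psi(A_l,v_l)\big],\qquad r\ge1 .
\]
Let $(X',X'')$ be a centred Gaussian pair independent of $A$, with variances $v'\le v_k$ and $v''\le v_l$. The semigroup property and the Hermite expansion give
\begin{equation}\label{eq:mehler}
\begin{gathered}
\E[\psi(A_k+X',v_k-v')\mid A]=\psi(A_k,v_k),\\
\E\Cov\big(\psi(A_k+X',v_k-v'),\,\psi(A_l+X'',v_l-v'')\,\big|\,A\big)=\sum_{r\ge1}\beta_r(k,l)\,\big(\E[X'X'']\big)^r .
\end{gathered}
\end{equation}
In particular $\sum_r\beta_r(k,k)v_k^r\le M^2$. For $0\preceq K'\preceq K$ and any kernel $\Theta$, we may thus define
\[
\cQ(K')=\sum_{r\ge1}\beta_r\circ(\cH K')^{\circ r},\qquad
\cL\Theta=\Big(\sum_{r\ge1}\beta_r\circ(\cH K)^{\circ(r-1)}\Big)\circ\cH\Theta .
\]
By the Schur product theorem, the linear map $\cL$ preserves the order $\preceq$, and
\begin{equation}\label{eq:QL}
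\cQ(K')\preceq\cL K',\qquad\cQ(K)=\cL K .
\end{equation}
We say that $(A,K)$ is \emph{$c$-noisy} if $K\succeq c\Id+\cQ(K)$.

There is a constant $c>0$ such that every limit orbit is $c$-noisy. Indeed, \eqref{eq:K} and \eqref{eq:mehler} give $K=D+\cQ(K)$, where $D$ is diagonal and
\[
D(k,k)=\E\,w(A_k+X_k),\qquad w(u)=\Var f(u,\omega).
\]
The function $w$ is continuous and positive by \Noise, and $A_k+X_k$ is bounded in $\mathrm L^2$ by a constant depending only on the parameters. Hence $D\succeq c\Id$. It also follows from \eqref{eq:K} that $K\succeq D$, so $v_k\ge c\sum_\ell h_\ell^2>0$.

\begin{lemma}[Liouville property]\label{lem:liouville}
Let $(A,K)$ be $c$-noisy with $c>0$. Let $\Theta$ be a kernel on $\Z$, or on the nonpositive integers, with bounded diagonal. If $0\preceq\Theta\preceq\cL\Theta$, then $\Theta=0$.
\end{lemma}

\begin{proof}
Fix $k$ and let $a_r=(\cL^r\Id)(k,k)\ge0$. Iterating $K\succeq c\Id+\cL K$ gives $\sum_ra_r\le K(k,k)/c$. Hence $\liminf_r ra_r=0$.

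For $r\ge1$, the number $(\cL^r\Theta)(k,k)$ depends only on the restriction of $\Theta$ to $[k-rL,k-1]$. This restriction is bounded by its trace times the identity, so by $CrL\Id$. Therefore
\[
\Theta(k,k)\le(\cL^r\Theta)(k,k)\le CL\,ra_r\qquad\text{for every }r\ge1,
\]
and $\Theta(k,k)=0$.
\end{proof}

\subsection{The shadow network}

Fix a limit orbit. We construct an auxiliary network with exactly the same means, additive Gaussian noise, and smaller fluctuations. Set $\delta^2=c/8$.

Fix $t_0\in\Z$. Let $(\zeta_k)_{k>t_0}$ be standard Gaussian variables, obtained from an i.i.d.\ family by using each member at most twice. Let $\Sigma\preceq2\Id$ be their covariance, extended by $0$ to $\Z$. Define $K'$ recursively by $K'(k,\cdot)=0$ for $k\le t_0$ and
\begin{equation}\label{eq:Kprime}
K'=\delta^2\Sigma+\cQ(K').
\end{equation}
We claim that
\begin{equation}\label{eq:quarter}
0\preceq K'\preceq K/4 .
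\end{equation}
This is clear on the indices at most $t_0$. If it holds on the indices less than $k$, then on the indices at most $k$, \eqref{eq:QL} gives $K'\preceq\frac c4\Id+\frac14\cQ(K)\preceq K/4$. This proves the claim, and shows that the recursion is well defined.

Put $v'_k=(\cH K')(k,k)\le v_k/4$. Give each unit an independent copy of $\zeta$. The \emph{shadow network} is the $\R^n$-valued process
\begin{equation}\label{eq:shadow}
\hat y_k=B^{(n)}_k\quad(k\le t_0),\qquad
\hat y_k=J\psi\big((h*\hat y)_k,\,v_k-v'_k\big)+\delta\zeta_k\quad(k>t_0).
\end{equation}
For $k>t_0$, we have $\|\hat y_k\|_n\le r_0:=3M+2\delta$ with probability tending to one.

\begin{lemma}\label{lem:shadow}
On every bounded time window, the empirical law of $\hat y$ converges in probability to the law of $B+G'$, where $G'\sim\Gauss(0,K')$ is independent of $B$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:A} to the vectors $\hat y_k-\delta\zeta_k$, with $\omega=\zeta$. The data $b$ consist of the $L$ initial vectors and of the numbers $v_k-v'_k$, which lie in a fixed compact subset of $(0,\infty)$. Let $\tilde B$ and $\tilde K$ be the means and the covariance given by that lemma.

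We show by induction on $k$ that $\|\tilde B_k-B^{(n)}_k\|_n\to0$, and that $\tilde K+\delta^2\Sigma\to K'$ on the indices at most $k$. Assume this before time $k$. The mean output at time $k$ is $\psi((h*\tilde B)_k,v_k-v'_k+\tilde v_k)$, with $\tilde v_k\to v'_k$. Its distance to $m^{(n)}_k$ tends to $0$, and applying $J$ gives the first assertion. The second follows from \eqref{eq:mehler} and \eqref{eq:Kprime}.
\end{proof}

\begin{remark}\label{rem:gamma}
Let $\chi_k=\psi(A_k+(h*G')_k,v_k-v'_k)$ be the limiting output of the shadow network. By \eqref{eq:mehler}, $\E[\chi_k\chi_l]=\Gamma(k,l)+\cQ(K')(k,l)$. So on a window where the $\zeta_k$ are independent, $\delta^2\Id+(\E[\chi_k\chi_l])_{k,l}=\Gamma+K'$.
\end{remark}

\subsection{Recurrence of the means}

\begin{lemma}\label{lem:compact}
There are times $t_j\to-\infty$ such that, for all $k,l\in\Z$, the variables $m_{t_j+k}$ and $A_{t_j+k}$ converge in $\mathrm L^2$, and $K(t_j+k,t_j+l)$ converges.
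\end{lemma}

\begin{proof}
\textbf{Step 1: an entropy bound.} Run \eqref{eq:shadow} with independent noises on a window $I=(t_0,t']\cap\Z$. We use the measure $\rho_n$ of Appendix \ref{app:B}, with $\chi_k=0$ for the first $L$ indices of $I$ and $\chi_k(y)=\psi((h*y)_k,v_k-v'_k)$ for the others.

The density of $\rho_n$ and that of $(\hat y_k)_{k\in I}$ differ only in their first $L$ factors. On $\{\max_k\|y_k\|_n\le r_0\}$, the first density is at least $e^{-C_0n}$ times the second, where $C_0=Lr_0^2/(2\delta^2)$. By Lemmas \ref{lem:shadow} and \ref{lem:B}, Remark \ref{rem:gamma}, and monotonicity of entropy under projection,
\begin{equation}\label{eq:budget}
\Ent\big(\Law(B+G')\,\big|\,\Gauss(0,\Gamma+K')\big)\le C_0
\end{equation}
on every finite subset of $(t_0+L,\infty)$.

Let $t_0\to-\infty$ along a sequence for which $K'$ converges, and keep the notations $K'$ and $G'$ for the limit. By lower semicontinuity, \eqref{eq:budget} holds on every finite subset of $\Z$, hence on $\R^\Z$. So the law of $\hat Y=B+G'$ is absolutely continuous with respect to $\gamma=\Gauss(0,\Gamma+K')$.

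\textbf{Step 2: the part that escapes is Gaussian.} By weak compactness and the Banach--Saks theorem, we can choose $t_j\to-\infty$ with the following properties. For every $k$, the pair $(m_{t_j+k},G'_{t_j+k})$ converges weakly in $\mathrm L^2\oplus\mathrm L^2$ to some $(m^\infty_k,G^\infty_k)$, and its Ces\`aro means converge strongly. Moreover, the following limits exist:
\begin{gather*}
K^\infty(k,l)=\lim_jK(t_j+k,t_j+l),\qquad
V(k,l)=\lim_j\E[(m_{t_j+k}-m^\infty_k)(m_{t_j+l}-m^\infty_l)],\\
V'(k,l)=\lim_j\E[(G'_{t_j+k}-G^\infty_k)(G'_{t_j+l}-G^\infty_l)].
\end{gather*}
By \eqref{eq:bdd}, the Ces\`aro means of $B_{t_j+k}$ converge in $\mathrm L^2$ to some $B^\infty_k$.

Let $y_k$ be the coordinates on $\R^\Z$. The map $y_k\mapsto(m_k,G'_k)$ extends to an isometry on the Gaussian Hilbert space of $\gamma$. Hence $y_{t_j+k}$ converges in that space to some $a_k$, weakly and in Ces\`aro mean. Absolute continuity gives $a_k(\hat Y)=B^\infty_k+G^\infty_k$ almost surely.

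Under $\gamma$, the Gaussian process $(y_{t_j+k}-a_k)_k$ tends weakly to $0$ and its covariance tends to $V+V'$. So, for finitely supported $\theta$ and every $\eta\in\mathrm L^1(\gamma)$,
\[
\int\eta\,e^{i\theta\cdot(y_{t_j+\cdot}-a)}\,d\gamma\longrightarrow e^{-\theta\cdot(V+V')\theta/2}\int\eta\,d\gamma .
\]
This is immediate when $\eta$ is the imaginary exponential of a finite linear combination of coordinates, and such functions are total in $\mathrm L^1(\gamma)$.

Let $\Xi$ be a bounded function of $B$. Take for $\eta$ the product of $\E[\Xi\mid\hat Y=y]$ and the density of $\hat Y$ with respect to $\gamma$. Since $G'$ is Gaussian and independent of $B$, its contribution factors out, and we obtain
\begin{equation}\label{eq:mixing}
\E\big[\Xi\,e^{i\theta\cdot(B_{t_j+\cdot}-B^\infty)}\big]\longrightarrow\E[\Xi]\,e^{-\theta\cdot V\theta/2}.
\end{equation}
Thus $(B,A_{t_j+\cdot})$ converges in law to $(B,A^\infty+X^V)$, where $A^\infty=h*B^\infty$ and $X^V\sim\Gauss(0,\cH V)$ is independent of $B$.

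\textbf{Step 3: nothing escapes.} Put $v^\infty_k=(\cH K^\infty)(k,k)$. By \eqref{eq:mixing},
\begin{gather*}
m^\infty_k=\E[\psi(A^\infty_k+X^V_k,v^\infty_k)\mid A^\infty],\\
V(k,l)=\E\Cov\big(\psi(A^\infty_k+X^V_k,v^\infty_k),\,\psi(A^\infty_l+X^V_l,v^\infty_l)\,\big|\,A^\infty\big).
\end{gather*}
Let $\cQ_\infty$ and $\cL_\infty$ be the maps associated with the pair $(A^\infty,K^\infty+V)$. By \eqref{eq:mehler}, the last line says that $V=\cQ_\infty(V)$. Hence $V\preceq\cL_\infty V$.

Next, pass to the limit in $K\succeq c\Id+\cQ(K)$, writing $\cQ(K)$ as the covariance in \eqref{eq:mehler}. With $X\sim\Gauss(0,\cH K^\infty)$ independent of the rest, we get
\[
K^\infty\succeq c\Id+\E\Cov\big(\bar f(A^\infty+X^V+X)\,\big|\,A^\infty,X^V\big).
\]
Add $V$ and use the law of total covariance. This gives $K^\infty+V\succeq c\Id+\cQ_\infty(K^\infty+V)$, so the pair is $c$-noisy. By Lemma \ref{lem:liouville}, $V=0$. Thus $m_{t_j+k}$ converges in $\mathrm L^2$, and so does $A_{t_j+k}$ by \eqref{eq:bdd}.
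\end{proof}

\subsection{Closing the orbit and proof of Proposition \ref{prop:key}}

Let $(t_j)$ be as in Lemma \ref{lem:compact}, with limits $A^\infty$ and $K^\infty$. This pair is $c$-noisy, and we keep the notations $\beta_r^\infty$ and $\cL_\infty$ for its associated objects. Passing to a subsequence, we assume that $p_j=t_j-t_{j+1}$ is at least $2L$ and tends to infinity.

For a given $j$, write $\tau=t_j$ and $p=p_j$. Start the shadow network at $t_0=\tau-2p$ and \emph{use the same noise twice}: the $\zeta_k$ are independent for $k>\tau-p$, and $\zeta_{k-p}=\zeta_k$ for $\tau-p<k\le\tau$. The kernel $K'$ and the process $G'$ now depend on $j$.

\textbf{Step 1: the two passages end close to each other.} For $-p<k,l\le0$, let
\[
\Theta_j(k,l)=\Cov\big(G'_{\tau+k}-G'_{\tau-p+k},\ G'_{\tau+l}-G'_{\tau-p+l}\big).
\]
The contributions of $\Sigma$ in \eqref{eq:Kprime} cancel. So, with the notation of Remark \ref{rem:gamma},
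\begin{equation}\label{eq:Theta}
\Theta_j(k,l)=\E\Cov\big(\chi_{\tau+k}-\chi_{\tau-p+k},\ \chi_{\tau+l}-\chi_{\tau-p+l}\,\big|\,B\big).
\end{equation}
Along a subsequence, $(G'_{\tau+k},G'_{\tau-p+k})_{k\le0}$ converges in law to a Gaussian pair $(G^1,G^2)$. By \eqref{eq:quarter}, each component has covariance at most $K^\infty/4$. Let $\Theta$ be the covariance of $G^1-G^2$, and put $X^a=h*G^a$, viewed as vectors of a Hilbert space.

Both $A_{\tau+k}$ and $A_{\tau-p+k}$ converge to $A^\infty_k$ in $\mathrm L^2$. Passing to the limit in \eqref{eq:Theta} and using \eqref{eq:mehler} gives
\[
\Theta(k,l)=\sum_{r\ge1}\beta^\infty_r(k,l)\,\big\langle(X^1_k)^{\otimes r}-(X^2_k)^{\otimes r},\ (X^1_l)^{\otimes r}-(X^2_l)^{\otimes r}\big\rangle .
\]
The difference of tensor powers is the sum of the $r$ terms $(X^1_k)^{\otimes s}\otimes(X^1_k-X^2_k)\otimes(X^2_k)^{\otimes(r-1-s)}$. The Gram kernel of each term is at most $4^{1-r}(\cH K^\infty)^{\circ(r-1)}\circ\cH\Theta$. The Gram kernel of a sum of $r$ terms is at most $r$ times the sum of their Gram kernels. Since $r^24^{1-r}\le1$, we obtain $\Theta\preceq\cL_\infty\Theta$. By Lemma \ref{lem:liouville}, $\Theta=0$.

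Let $\Lambda=(\tau-L,\tau]\cap\Z$. For $k\in\Lambda$, the noises in $\hat y_k-\hat y_{k-p}$ cancel, and this vector is $J$ applied to a difference of outputs. Moreover,
\[
\|\chi_k-\chi_{k-p}\|_2^2=\|m_k-m_{k-p}\|_2^2+\Theta_j(k-\tau,k-\tau).
\]
By Lemmas \ref{lem:shadow} and \ref{lem:compact}, there are thus numbers $\varepsilon_j\to0$ along the subsequence such that, for each $j$,
\begin{equation}\label{eq:gap}
\P\Big(\max_{k\in\Lambda}\|\hat y_k-\hat y_{k-p}\|_n\le\varepsilon_j\Big)\xrightarrow[n\to\infty]{}1 .
\end{equation}

\textbf{Step 2: a loop with a tail.} Fix a finite set $I_0\subset\Z$. Take $j$ so large that $\min I_0>\tau+L$, and let $I=(\tau-p,\max I_0]\cap\Z$. For $y\in\R^I$, extend $y$ to the $L$ preceding indices by $y_{k-p}:=y_k$ for $k\in\Lambda$, and set
\[
\chi_k(y)=\psi\big((h*y)_k,\,v_k-v'_k\big),\qquad k\in I .
\]
Let $\rho_n$ be the corresponding measure of Appendix \ref{app:B}. It describes trajectories that close up between $\tau-p$ and $\tau$, and then continue. Its definition involves no initial condition.

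From the shadow network we build such a trajectory:
\[
y_k=\hat y_{k-p}\quad(k\in\Lambda),\qquad y_k=\hat y_k\quad(k\in I\setminus\Lambda).
\]
The map $(\delta\zeta_k)_{k\in I}\mapsto(y_k)_{k\in I}$ is a bijection that preserves Lebesgue measure. To see this, make three successive triangular changes of variables.
\begin{enumerate}
\item For $k\in\Lambda$, replace $\delta\zeta_k$ by $\hat y_{k-p}$. The latter equals $\delta\zeta_k$ plus a function of the $\zeta_l$ with $\tau-p<l<k$.
\item For $\tau-p<k\le\tau-L$, replace $\delta\zeta_k$ by $\hat y_k$. The latter equals $\delta\zeta_k$ plus a function of the earlier $\hat y_l$ of this range and of the variables introduced in 1.
\item For $k>\tau$, replace $\delta\zeta_k$ by $\hat y_k$, in increasing order of $k$.
\end{enumerate}
Let $e_k=y_k-J\chi_k(y)$. By this change of variables, for every Borel set $E$,
\begin{equation}\label{eq:mass}
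\rho_n(E)=\E\Big[\ind_{y\in E}\,\exp\Big(-\frac n{2\delta^2}\sum_{k\in I}\big(\|e_k\|_n^2-\|\delta\zeta_k\|_n^2\big)\Big)\Big].
\end{equation}
We have $e_k=\delta\zeta_k$ unless $\tau-L<k\le\tau+L$. For these $2L$ indices, on the event in \eqref{eq:gap}, we have $\|e_k-\delta\zeta_k\|_n\le C\varepsilon_j$. Here and below, $C$ does not depend on $j$. So the exponential in \eqref{eq:mass} is at least $e^{-C\varepsilon_jn}$ with probability tending to one.

\textbf{Step 3: conclusion.} By Lemma \ref{lem:shadow}, the empirical law of $y$ converges in probability to a law $\nu$ on $\R^I$. Let $E_n$ be the set of $y$ with $\max_k\|y_k\|_n\le r_0$ whose empirical law is within $o(1)$ of $\nu$, for a sufficiently slow $o(1)$. Then $\rho_n(E_n)\ge\frac12e^{-C\varepsilon_jn}$ for large $n$. Lemma \ref{lem:B} gives $\Ent(\nu\,|\,\gamma_\nu)\le C\varepsilon_j$.

Project on $I_0$. The marginal of $\nu$ is $\Law(B+G')$, and that of $\gamma_\nu$ is $\Gauss(0,\Gamma+K')$ by Remark \ref{rem:gamma}. Pinsker's inequality and \eqref{eq:quarter} yield, for $\theta\in\R^{I_0}$,
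\[
\big|\E e^{i\theta\cdot B}-e^{-\theta\cdot\Gamma\theta/2}\big|\le e^{\theta\cdot K\theta/8}\sqrt{2C\varepsilon_j}.
\]
The left side does not depend on $j$, so it vanishes. Proposition \ref{prop:key} is proved. \qed

\section{Proof of results of Section \ref{sec:one}}\label{sec:pone}

By the Hermite expansion, $R$ and $H$ are power series with nonnegative coefficients on $[-\Delta_*,\Delta_*]$. We have $H(\Delta_*)=\Delta_*$ and, by \Noise, $R(\Delta_*)<\Delta_*$.

\subsection{Proof of Theorem \ref{th:one}}

The function $R$ is convex and nondecreasing on $[0,\Delta_*]$, with $R(0)\ge0$ and $R(\Delta_*)<\Delta_*$. So it has a unique fixed point $q$ in this interval. The iterates $R^{\circ r}(\Delta_*)$ decrease to $q$, and convexity gives $R'(q)<1$.

We claim that every two-sided sequence with $|c_k|\le\Delta_*$ and $c_{k+1}=R(c_k)$ is equal to $q$. Indeed, $|c_{k+1}|\le R(|c_k|)$ gives $|c_k|\le q$ for all $k$. On $[-q,q]$ we have $|R'|\le R'(q)<1$, so $|c_{k+1}-q|\le R'(q)|c_k-q|$. The claim follows by iterating backwards.

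For a mean-field solution, \Fix\ gives $\E U_k^2=\Delta_*$. For $k\ne l$, we then have $\E[U_{k+1}U_{l+1}]=R(\E[U_kU_l])$, so $\E[U_kU_l]=q$. Thus $\MF=\{\mu_*\}$, and \eqref{eq:one1} is Theorem \ref{th:main}.

Now consider the \emph{interleaved network}, with filter $(0,g)$. Its even and odd times form two copies $S,S'$ of the original network, with the same $J$, independent noises and arbitrary initial conditions $x,x'$. The argument above applies to its mean-field solutions, and gives $\E[S_kS_l]=q/g^2$ for $k\ne l$. The outputs are dominated by $f_*$, so Theorem \ref{th:main} shows that
\[
\langle\E_xS_k,\E_{x'}S_k\rangle_n=\E_{x,x'}\langle S_k,S'_k\rangle_n
\]
tends to $q/g^2$, uniformly in $x,x'$ and $k\ge T$, as $n\to\infty$ and then $T\to\infty$. Apply this to the pairs $(x,x)$, $(x',x')$ and $(x,x')$, and expand the square. This gives \eqref{eq:one2} for $k=k'=T$. For $k\ge T$, the vector $\E_xS_k$ is an average of vectors $\E_zS_T$ by the Markov property. The general case follows. \qed

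\subsection{Proof of Theorem \ref{th:sync}}

Write $H(c)=\sum_{r\ge0}b_rc^r$ with $b_r\ge0$. The Hermite characterisation of the Gaussian Sobolev space gives
\[
\sum_rrb_r\Delta_*^{r-1}=g^2\,\E\,\big|\partial_uf(\sqrt{\Delta_*}\,Z,\omega)\big|^2,
\]
where the right side is infinite unless $f(\cdot,\omega)$ almost surely has an absolutely continuous version. If $\alpha\neq0$ and $\Phi$ is not constant, then with positive probability $f(\cdot,\omega)-\varphi(\cdot+\xi)$ is a nonconstant function with values in $\alpha\Z$, and there is no such version. So $H'(\Delta_*-)=\kappa$ in all cases.

Consider two copies of the network whose noises at each time are either equal or independent. The mean orbit \eqref{eq:orbit} of each copy does not depend on this choice. Hence the pair of mean orbits is that of the interleaved network. Take a limit around a time $T_n\to\infty$, as in the proof of Theorem \ref{th:main}. By Proposition \ref{prop:key}, the limit $(B,B')$ is jointly Gaussian, and its covariance is the matrix of second moments of $(m,m')$.

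By Corollary \ref{cor:A}, the limit of the inputs is $(Y,Y')=(B,B')+(G,G')$. The pair $(G,G')$ is Gaussian and independent of $(B,B')$, and its covariance is the mean conditional covariance of the outputs. So $(Y,Y')$ is jointly Gaussian, each component is a mean-field solution, and $\E[Y_kY'_k]=\E[S_kS'_k]$. Therefore $c_k=\E[U_kU'_k]$ satisfies
\[
c_{k+1}=\begin{cases}H(c_k)&\text{if the noises at time $k$ are equal},\\ R(c_k)&\text{if they are independent},\end{cases}
\qquad
\E(S_k-S'_k)^2=\frac{2(\Delta_*-c_{k+1})}{g^2}.
\]

\textbf{Case $\kappa\le1$.} For $-\Delta_*\le c<\Delta_*$,
\[
\Delta_*-H(c)=\sum_rb_r(\Delta_*^r-c^r)\le\kappa(\Delta_*-c).
\]
The inequality is strict if $b_r>0$ for some $r\ge2$. Otherwise $f(\cdot,\omega)$ is affine and bounded, so $\kappa=0$. In both cases $H(c)>c$.

If all noises are equal, $(c_k)_{k\in\Z}$ is thus nondecreasing. Its limit at $-\infty$ is a fixed point of $H$, hence equals $\Delta_*$. So $S_0=S'_0$ in every limit. The contradiction argument in the proof of Theorem \ref{th:main}, applied to the pair, gives the stated convergence.

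\textbf{Case $\kappa>1$.} Choose $c^*\in[q,\Delta_*)$ with $H(c^*)<c^*$. Use independent noises before the new origin of time, and equal noises from then on. Then $c_0=q$, and $0\le c_k\le c^*$ for all $k\ge0$ because $H$ is nondecreasing on $[0,\Delta_*]$. Conditioning on the states at the new origin gives, for every $k\geq 0$,
\[
\limsup_{n\to\infty}\ \sup_{x,x'}\ \E_{x,x'}\|S_k-S'_k\|_n^2\ge\frac{2(\Delta_*-c^*)}{g^2}>0 .\qed
\]

\appendix

\section{A finite-horizon theorem uniform in the data}\label{app:A}

Fix integers $T$ and $d_0$. For $1\le k\le T$, let $s_k(b,\omega,y_1,\dots,y_{k-1})$ be a bounded measurable real function, where $b\in\R^{d_0}$ and $\omega$ has a fixed law. Assume that $s_k$ is Lipschitz in $(b,y)$, uniformly in $\omega$. Given data $b=(b^i)_{i\le n}$ and i.i.d.\ $\omega^i$ independent of $J$, define
\[
Y_k=Js_k(b,\omega,Y_{<k}),
\]
where $s_k$ acts unit by unit. Define recursively vectors $m_k,B_k\in\R^n$ and a centred Gaussian vector $G\in\R^T$, independent of $\omega$, by
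\begin{equation}\label{eq:SE}
\begin{gathered}
m^i_k=\E s_k(b^i,\omega,B^i_{<k}+G_{<k}),\qquad B_k=Jm_k,\\
\E[G_kG_l]=\frac1n\sum_i\Cov\big(s_k(b^i,\omega,B^i_{<k}+G_{<k}),\,s_l(b^i,\omega,B^i_{<l}+G_{<l})\big).
\end{gathered}
\end{equation}
The expectations in \eqref{eq:SE} are over $(\omega,G)$. We write $\P^J$ and $\E^J$ for probability and expectation given $J$.

\begin{lemma}\label{lem:A}
Let $r>0$, and let $\Psi(b,\omega,y)$ be bounded and Lipschitz in $(b,y)$, uniformly in $\omega$. Almost surely,
\[
\sup_{\|b\|_n\le r}\E^J\Big|\frac1n\sum_i\Big(\Psi(b^i,\omega^i,Y^i)-\E\Psi(b^i,\omega,B^i+G)\Big)\Big|\xrightarrow[n\to\infty]{}0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: centring.} On $\{\|J\|_{\op}\le3\}$, the vectors $B_k$ are bounded in $\|\cdot\|_n$. So we may append them to $b$, treat them as free data, and absorb the shift by $B$ into $s_k$ and $\Psi$. It then suffices to treat the centred recursion
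\begin{equation}\label{eq:centred}
Y_k=J\big(s_k(b,\omega,Y_{<k})-m_k\big),
\end{equation}
where $m$ and $K=\Cov G$ are given by \eqref{eq:SE} with $B$ replaced by $0$. They no longer depend on $J$. Let $D(b)$ be the absolute value in the statement, for this recursion.

Centred Gaussian vectors with close covariances can be coupled so as to be close in $\mathrm L^2$. By induction on $k$, it follows that $m$, $K$ and, on $\{\|J\|_{\op}\le3\}$, also $Y$ and $D$ are uniformly continuous in $b$ for $\|\cdot\|_n$. The modulus does not depend on $n$. The ball of data has nets of any fixed mesh with at most $e^{Cn}$ points.

We will prove that for every $\varepsilon>0$ there is $c_1>0$ such that, for every integer $\varrho$, for $n$ large and all $b$,
\begin{equation}\label{eq:replica}
\E\big[\P^J(D(b)>\varepsilon)^\varrho\,;\ \|J\|_{\op}\le3\big]\le e^{-c_1\varrho n}.
\end{equation}
Taking $\varrho>C/c_1$, the lemma then follows from Markov's inequality, a union bound over the net and the Borel--Cantelli lemma.

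\textbf{Step 2: one run, with $J$ already revealed on a subspace.} Suppose that $J$ has been revealed on a subspace $\mathcal V\subset\R^n$ of bounded dimension, and that its restriction to $\mathcal V^\perp$ is still a fresh Gaussian matrix. Fix $\eta>0$. Let $m^\eta$ and $K^\eta$ be defined like $m$ and $K$, but with $\eta^2\Id$ added to the covariance at each step. As $\eta\to0$, they converge to $m$ and $K$, uniformly in $b$ and $n$. Write $K^\eta=PP^\top$ with $P$ lower triangular with positive diagonal.

Let $\epsilon^i_k$ be independent uniform signs. For $k=1,\dots,T$, put
\[
w_k=s_k(b,\omega,\mathsf G_{<k})-m^\eta_k+\eta\epsilon_k,\qquad
\mathsf Z_k=Jq_k,\qquad \mathsf G_k=\sum_{l\le k}P_{kl}\mathsf Z_l .
\]
Here $q_k$ is the unit vector, for $\|\cdot\|_n$, obtained by orthogonalising $w_k$ against $\mathcal V,q_1,\dots,q_{k-1}$. If the remainder vanishes, we take any unit vector orthogonal to these.

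Each $q_k$ is determined by what has been revealed, and is orthogonal to the revealed directions. So $\mathsf Z_k$ is a standard Gaussian vector independent of the past. Conditionally on the information available before the run, the triples $(\omega^i,\epsilon^i,\mathsf Z^i)$ are therefore i.i.d. The rows $(w^i_1,\dots,w^i_T)$ are independent, centred and bounded, and their average covariance is $K^\eta$.

Fix $\vartheta>0$, and call the run \emph{good} if the following hold:
\begin{enumerate}
\item $|\langle w_k,w_l\rangle_n-K^\eta(k,l)|\le\vartheta$ for all $k,l$;
\item the projection of each $w_k$ on $\mathcal V$ has norm at most $\vartheta$;
\item $n^{-1}\sum_i\Psi(b^i,\omega^i,\mathsf G^i)$ is within $\vartheta$ of its mean.
\end{enumerate}
By Hoeffding's inequality, the run is bad with conditional probability at most $e^{-c_1n}$ for large $n$. For 2, we use a $\frac12$-net of the unit sphere of $\mathcal V$, with at most $5^{\dim\mathcal V}$ points. The constant $c_1>0$ does not depend on $\dim\mathcal V$; only the threshold on $n$ does.

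On a good run, the Gram matrix of the projections of the $w_k$ on $\mathcal V^\perp$ is within $\vartheta+\vartheta^2$ of $K^\eta\succeq\eta^2\Id$, entrywise. For small $\vartheta$, its Cholesky factor is thus within $C_\eta\vartheta$ of $P$, so $\|w_k-\sum_lP_{kl}q_l\|_n\le C_\eta\vartheta$. If moreover $\|J\|_{\op}\le3$, then
\[
\big\|\mathsf G_k-J\big(s_k(b,\omega,\mathsf G_{<k})-m_k\big)\big\|_n\le3\big(C_\eta\vartheta+\eta+\|m_k^\eta-m_k\|_n\big).
\]
So $\mathsf G$ nearly solves \eqref{eq:centred}. By the Lipschitz assumption, it is close to the exact solution driven by the same $\omega$. Choosing first $\eta$ and then $\vartheta$ small, a good run with $\|J\|_{\op}\le3$ has $D(b)\le\varepsilon$.

\textbf{Step 3: several runs.} Perform $\varrho$ runs in succession, with the same $J$ and independent noises. Each run takes for $\mathcal V$ the span of the vectors $q_k$ of the previous ones, so $\dim\mathcal V\le\varrho T$. Whether a run is good is determined by what it reveals. Hence all runs are bad with probability at most $e^{-c_1\varrho n}$. The left side of \eqref{eq:replica} is the probability that $\|J\|_{\op}\le3$ and that $D(b)>\varepsilon$ in every run. This proves \eqref{eq:replica}.
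\end{proof}

\begin{corollary}\label{cor:A}
The conclusion of Lemma \ref{lem:A} holds for the network \eqref{eq:rec} on any bounded time interval, uniformly over initial conditions bounded in $\|\cdot\|_n$, for bounded Lipschitz test functions of $(W,S)$. In this case \eqref{eq:SE} is \eqref{eq:orbit}. It also holds jointly for two copies with the same $J$, whose noises at each time are equal or independent.
\end{corollary}

\begin{proof}
Take $b=(Jx_k)_{-L\le k<0}$. Let $f_r$ be obtained from $f$ by replacing $\pi([0,a])$ with
\[
\ind_{\pi(\R_+)\le r}\sum_{z\in\pi}\min\big(1,r(a-z)_+\big).
\]
This function is bounded and Lipschitz in $u$, uniformly in $\omega$, and $\sup_u\E|f-f_r|^2\to0$ as $r\to\infty$. Lemma \ref{lem:A} applies to the network built from $f_r$, and to two copies of it.

Drive the two networks built from $f$ and $f_r$ by the same noise. The inputs at time $k$ are independent of $\omega_k$, so \eqref{eq:reg} gives
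\[
\E^J\|S_k-S^{(r)}_k\|_n^2\le2C\,\E^J\|U_k-U^{(r)}_k\|_n+2\sup_u\E|f-f_r|^2 .
\]
By induction on $k$, the left side tends to $0$ as $r\to\infty$, uniformly in $n$, $x$ and $\|J\|_{\op}\le3$. The same estimate shows that the means and covariances in \eqref{eq:SE} converge uniformly. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\section{A first moment bound for paths and loops}\label{app:B}

Let $I$ be a finite set, $\delta>0$, and $\chi=(\chi_k)_{k\in I}:\R^I\to\R^I$ a bounded continuous map. No causality is assumed. For $y=(y_k)_{k\in I}\in(\R^n)^I$, let $\nu_y$ be the empirical law of the points $y^i\in\R^I$. With $\mathsf g_\delta$ the density of $\Gauss(0,\delta^2\Id)$ on $\R^n$, define
\[
\rho_n(dy)=\prod_{k\in I}\mathsf g_\delta\big(y_k-J\chi_k(y)\big)\,dy,
\qquad
\gamma_\nu=\Gauss\Big(0,\ \delta^2\Id+\int\chi\chi^\top d\nu\Big).
\]
The measure $\rho_n$ need not be a probability.

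\begin{lemma}\label{lem:B}
Let $\mathcal C$ be a family of such maps that is separable for the uniform norm. Almost surely, the following holds for every $\chi\in\mathcal C$, every probability $\nu$ on $\R^I$ and all $C,r<\infty$. Suppose that, along a subsequence, Borel sets $E_n\subset\{\max_k\|y_k\|_n\le r\}$ satisfy
\[
\nu_y\to\nu\ \text{ weakly, uniformly in }y\in E_n,\qquad\liminf_n\frac1n\log\rho_n(E_n)\ge-C .
\]
Then $\Ent(\nu\,|\,\gamma_\nu)\le C$.
\end{lemma}

In Section \ref{sec:pmain}, the maps $\chi$ depend continuously on finitely many variances in a compact subset of $(0,\infty)$, so the lemma applies.

\begin{proof}
Fix $\chi$, a bounded continuous function $\Psi$ on $\R^I$, and $\eta>0$. Put
\[
\mathcal R(\nu)=\int\Psi\,d\nu-\log\int e^\Psi d\gamma_\nu .
\]
For fixed $y$, the rows of $(J\chi_k(y))_{k\in I}$ are independent centred Gaussian vectors with covariance $\int\chi\chi^\top d\nu_y$. Identifying Gaussian laws with their densities, we get
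\[
\E\,\rho_n(dy)=\prod_{i=1}^n\gamma_{\nu_y}(y^i)\,dy .
\]
The covariance of $\gamma_{\nu_y}$ ranges over a compact set of positive definite matrices. So there are finitely many Gaussian laws $\gamma_1,\dots,\gamma_a$, independent of $n$, with the following property. For each $y$, one of them satisfies
\[
\gamma_{\nu_y}\le e^\eta\gamma_s\ \text{ pointwise},\qquad\int e^\Psi d\gamma_s\le e^\eta\int e^\Psi d\gamma_{\nu_y}.
\]
It suffices to take a fine net of covariances and to enlarge each by a factor slightly greater than one. Consequently,
\[
\E\int e^{n\mathcal R(\nu_y)}\rho_n(dy)\le e^{2\eta n}\sum_{s=1}^a\int\prod_{i=1}^n\frac{e^{\Psi(y^i)}\gamma_s(y^i)}{\int e^\Psi d\gamma_s}\,dy=a\,e^{2\eta n}.
\]
By the Borel--Cantelli lemma, almost surely
\[
\limsup_n\frac1n\log\int e^{n\mathcal R(\nu_y)}\rho_n(dy)\le0 .
\]
This holds simultaneously for $\chi$ in a countable dense subset of $\mathcal C$, and for $\Psi$ in a countable family that suffices in the Donsker--Varadhan formula. For such $\chi$, restricting the integral to $E_n$ gives $\mathcal R(\nu)\le C$, because $\mathcal R$ is weakly continuous.

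Now change $\chi$ by at most $\eta$ in uniform norm. On $\{\|J\|_{\op}\le3\}$ and on $E_n$, the logarithm of the density of $\rho_n$ changes by $O(\eta n)$. The covariance of $\gamma_\nu$ changes by $O(\eta)$. So $\mathcal R(\nu)\le C$ holds for every $\chi\in\mathcal C$. Taking the supremum over $\Psi$ gives $\Ent(\nu\,|\,\gamma_\nu)\le C$.
\end{proof}

\end{document}
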